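\documentclass[aps,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Reverse engineering of a Hamiltonian at the speed limit by designing the population currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a scheme for reverse engineering of an $N$-level Hamiltonian in which
prescribed couplings are absent and each remaining Rabi frequency has its own
upper bound. A necessary and sufficient condition tells which population
dynamics can be produced, and the pulses follow in closed form. The condition is
convex, even when the levels are lossy, and it leads to an exact dual formula for
the best transfer efficiency in a given time. As an example, we treat a ladder
with Rabi frequencies at most $g$. For every $N\geq2$, the shortest time $T_N$ of
complete end-to-end transfer is proved to obey
$N/2+0.836N^{1/3}-1.6\leq gT_N\leq N/2+1.771N^{1/3}$. The upper bound is met by
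explicit pulses, and its coefficient is lowered to $1.473$ for large $N$. This
determines the leading term of the speed limit and the order of its first
correction. For all $N\geq13$, the pulses are faster than perfect transfer in any
time-independent ladder.
\end{abstract}

\keywords{Reverse engineering; Shortcuts to adiabaticity; Quantum speed limit}

\maketitle

\section*{Introduction}

Moving population between distant levels is a basic step in quantum information
processing, and it has to be finished before decoherence sets in. Shortcuts to
adiabaticity \cite{sta} address this task by fixing the evolution first and
deducing the Hamiltonian afterwards. The best known of them, transitionless
quantum driving (TQD) \cite{berry}, often asks for couplings that the system does
not have. Kang \emph{et al.} \cite{kang} have observed that, when only one moving
state matters, the rest of the evolution operator is free and may be used to
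cancel such couplings. They carried this out for a three-level ladder. Their
scheme does not say when the cancellation is possible in a larger system, or how
fast the evolution can be when the available Rabi frequencies are limited.

The second question has been studied most for a ladder, or chain, of $N$ levels
with couplings at most $g$. For example, Boscain \emph{et al.} \cite{bcc} have
solved the minimum-time problem for $N=3$. Shamsutdinov \emph{et al.} \cite{sham}
have recently studied time-optimal protocols, including those for three and four
sites, under a family of constraints that ends in a bound on each coupling.
Stepanenko \emph{et al.} \cite{step} have treated long chains numerically under a
bound on the sum of the squared couplings. Naceur and Balada Gaggioli \cite{nac}
have bounded control times with a hierarchy of semidefinite relaxations. For
time-independent chains, perfect transfer needs $gT\geq\pi N/4$ for even $N$ and
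$gT\geq\pi\sqrt{N^2-1}/4$ for odd $N$ \cite{yung,kxt}, and the chain of Christandl
\emph{et al.} \cite{chr} attains these values. Approximate transfer can be made
near the maximal group velocity $2g$, by numerical optimization \cite{mur} or with
wave packets of width of order $N^{1/3}$ \cite{osb} launched by time-dependent end
couplings \cite{has,kay08}. Kay \cite{kay22} has also obtained exact transfer by
controlling the end couplings, in a longer time. To our knowledge, no protocol has
been proved to give exact transfer with $gT=N/2+O(N^{1/3})$, and no lower bound has
shown that a correction of this size is unavoidable.

In this paper, we design the populations and the currents between levels instead
of the evolution operator. For any set of allowed couplings, this decides when the
unwanted terms can be removed, and it turns the search for the best pulses into a
convex problem with no duality gap. For the ladder, it gives both of the missing
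bounds. Several ingredients are borrowed. The reduction to resonant pulses and
real amplitudes is due to Boscain and Charlot \cite{bc}. Continuity equations are
used in fast-forward driving on lattices \cite{mas}, and bounds on currents are
used as necessary conditions in speed limits \cite{ham,vu}. Gaining convexity by
passing to densities and currents is the idea of Benamou and Brenier in optimal
transport \cite{bb}.

Three sections follow. The section ``Reverse engineering of a Hamiltonian with
bounded couplings'' develops the general scheme. The section ``The population
transfer for an $N$-level ladder'' constructs the pulses and proves the speed
limit. The section ``Conclusion'' collects the results and their limitations.

\section*{Reverse engineering of a Hamiltonian with bounded couplings}

Consider levels $|1\rangle,\dots,|N\rangle$ and numbers $g_{mn}=g_{nm}\geq0$
($m\neq n$), with $g_{mn}=0$ for each coupling that cannot be realized. We call a
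bounded, measurable, Hermitian $H(t)$ \emph{admissible} if
$|H_{mn}(t)|\leq g_{mn}$ for $m\neq n$. The detunings $H_{nn}(t)$ may have any
size. Level $n$ may decay out of the system at a rate $\Gamma_n\geq0$, so that
($\hbar=1$)
\begin{equation}\label{sch}
i\dot\psi_n=\sum_mH_{nm}\psi_m-\tfrac i2\Gamma_n\psi_n,\qquad\|\psi(0)\|=1 .
\end{equation}
Differential relations are understood to hold for almost every $t$.

Firstly, we find which populations $p_n=|\psi_n|^2$ can occur. The current from
$m$ to $n$ is $f_{mn}=2\,{\rm Im}(\psi_n^*H_{nm}\psi_m)=-f_{nm}$. By
Eq.~(\ref{sch}), every admissible Hamiltonian gives
\begin{equation}\label{cone}
\dot p_n=\sum_{m\neq n}f_{mn}-\Gamma_np_n,\qquad p_n\geq0,\qquad
|f_{mn}|\leq2g_{mn}\sqrt{p_mp_n}.
\end{equation}
Conversely, let absolutely continuous $p_n$ with $\sum_np_n(0)=1$ and measurable
real $f_{mn}=-f_{nm}$ satisfy Eq.~(\ref{cone}). Define
\begin{equation}\label{ham}
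H(t)=i\sum_{m<n}\Omega_{mn}(t)\big(|n\rangle\langle m|-|m\rangle\langle n|\big),
\qquad\Omega_{mn}=\frac{f_{mn}}{2\sqrt{p_mp_n}},
\end{equation}
with $\Omega_{mn}=0$ where $p_mp_n=0$. This Hamiltonian is admissible, and we
claim that $x_n=\sqrt{p_n}$ solves Eq.~(\ref{sch}), that is,
\begin{equation}\label{real}
\dot x_n=\sum_{m\neq n}\Omega_{mn}x_m-\tfrac12\Gamma_nx_n .
\end{equation}
Indeed, Eq.~(\ref{cone}) gives $\sum_np_n\leq1$ and
$|\dot p_n|\leq{\rm const}\cdot\sqrt{p_n}$. The functions $\sqrt{p_n+\epsilon}$
therefore have a common Lipschitz constant, and so does their limit $x_n$ as
$\epsilon\to0$. Where $x_n>0$, Eq.~(\ref{real}) is the first relation of
Eq.~(\ref{cone}) divided by $2x_n$. Where $x_n=0$, the derivative of the
nonnegative function $x_n$ vanishes if it exists, and the right side vanishes too.
Any initial phases are restored by conjugating $H$ with a constant diagonal
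unitary. Hence \emph{a population dynamics is produced by an admissible
Hamiltonian if and only if Eq.~(\ref{cone}) holds for some currents, and
Eq.~(\ref{ham}) then produces it without detunings.}

For $\Gamma_n=0$, complete $|\phi_1(t)\rangle=\sum_nx_n(t)|n\rangle$ to an
orthonormal basis. Every evolution operator that transports this moving state has
the form used in Ref.~\cite{kang},
\begin{equation}
U(t)=|\phi_1(t)\rangle\langle\phi_1(0)|
+\sum_{m,n\neq1}\lambda_{mn}(t)|\phi_m(t)\rangle\langle\phi_n(0)| .
\end{equation}
Thus Eq.~(\ref{cone}) is the exact condition under which the free parameters
$\lambda_{mn}$ can remove all unwanted terms within the amplitude bounds. The
$\lambda_{mn}$ themselves never have to be computed.

Secondly, we note that $\sqrt{p_mp_n}$ is concave, so \emph{the solutions $(p,f)$
of Eq.~(\ref{cone}) form a convex set.} Protocols can therefore be averaged.
Suppose that $\Gamma_n=0$ and that $(p^{(k)},f^{(k)})$ takes $|1\rangle$ to
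$|k\rangle$ in time $T$, where a faster protocol is padded with zero pulses. For a
target state $\sum_k\alpha_k|k\rangle$, insert
\begin{equation}\label{mix}
(p,f)=\sum_k|\alpha_k|^2\,(p^{(k)},f^{(k)})
\end{equation}
into Eq.~(\ref{ham}). The final state is $\sum_k|\alpha_k||k\rangle$. Conjugation
with a constant diagonal unitary supplies the phases of the $\alpha_k$, and it
changes $|1\rangle$ only by a global phase. So no superposition takes longer to
prepare than the slowest level it contains.

Thirdly, we determine the best transfer in a given time. Fix the initial
populations $p^0$ and weights $c_n\geq0$. For real $C^1$ functions $\chi_n(t)$,
define the symmetric matrix $M_\chi(t)$ by
\begin{equation}
(M_\chi)_{nn}=\dot\chi_n-\Gamma_n\chi_n,\qquad
(M_\chi)_{mn}=g_{mn}|\chi_m-\chi_n|\quad(m\neq n).
\end{equation}
We show that
\begin{equation}\label{dual}
\max_{H\ {\rm admissible}}c\cdot p(T)=
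\inf\big\{\chi(0)\cdot p^0:\ \chi_n(T)\geq c_n\ \text{for all }n,\ \
M_\chi(t)\preceq0\ \text{on }[0,T]\big\},
\end{equation}
where $\preceq0$ means negative semidefinite. Along a solution of
Eq.~(\ref{cone}), the derivative of $\chi\cdot p$ is
\begin{equation}\label{D}
D_\chi(t;p,f)=\sum_n(\dot\chi_n-\Gamma_n\chi_n)p_n
+\sum_{m<n}f_{mn}(\chi_n-\chi_m)\leq x^{\rm T}M_\chi x .
\end{equation}
So the left side of Eq.~(\ref{dual}) is at most the right side.

For the opposite inequality, let $K$ consist of the triples $(p(\cdot),f(\cdot),q)$
with $q\in\mathbb R^N$ that satisfy the two inequalities in Eq.~(\ref{cone}),
together with $\sum_np_n\leq1$, $q_n\geq0$ and $\sum_nq_n\leq1$. This set is
closed, bounded and convex in $L^2\times\mathbb R^N$, hence weakly compact. Put
\begin{equation}
\mathcal L=c\cdot q-\chi(T)\cdot q+\chi(0)\cdot p^0+\int_0^TD_\chi\,dt .
\end{equation}
Its infimum over all $C^1$ functions $\chi$ equals $c\cdot q$ if $p$ solves the
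continuity equation in Eq.~(\ref{cone}) with $p(0)=p^0$ and $p(T)=q$. Otherwise the
infimum is $-\infty$. By Eq.~(\ref{ham}), $\max_K\inf_\chi\mathcal L$ is therefore
the left side of Eq.~(\ref{dual}). The maximum exists by upper semicontinuity.

By the minimax theorem \cite{sion}, the maximum over a compact convex set and the
infimum over a convex set may be exchanged for a function that is continuous and
affine in each argument. For fixed $\chi$,
\begin{equation}\label{maxL}
\max_K\mathcal L=\chi(0)\cdot p^0+\delta+\int_0^T\eta(t)\,dt ,
\end{equation}
where $\delta$ is the positive part of $\max_n[c_n-\chi_n(T)]$, and $\eta(t)$ is
the positive part of the largest eigenvalue of $M_\chi(t)$. To see this, note that
$M_\chi$ has nonnegative off-diagonal entries, so its largest eigenvalue has a
nonnegative eigenvector $x$. Currents of maximal size and suitable sign give
equality in Eq.~(\ref{D}). Since $D_\chi$ is continuous in $t$, piecewise constant
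choices of $(p,f)$ approach the integral. Now add $\delta+\int_t^T\eta$ to every
$\chi_n(t)$. The new functions satisfy both constraints in Eq.~(\ref{dual}), and
their value of $\chi(0)\cdot p^0$ is the right side of Eq.~(\ref{maxL}). This
proves Eq.~(\ref{dual}). In particular, every unattainable efficiency is excluded by
one time-dependent $N\times N$ matrix inequality.

\section*{The population transfer for an $N$-level ladder}

We now take a lossless ladder with $g_{n,n+1}=g$ and all other couplings
forbidden. It describes an atom driven on successive transitions, and also one
excitation in a chain of qubits with tunable couplers. Let $T_N$ be the infimum of
the times in which an admissible Hamiltonian takes $|1\rangle$ exactly to
$|N\rangle$, up to a phase. We shall prove that
\begin{equation}\label{main}
\frac N2+0.836\,N^{1/3}-1.6\ \leq\ gT_N\ \leq\
\frac N2+\Big(\frac{9\pi^2N}{16}\Big)^{1/3}\qquad(N\geq2),
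\end{equation}
where $(9\pi^2/16)^{1/3}<1.771$, and that
\begin{equation}\label{airy}
\limsup_{N\to\infty}\frac{gT_N-N/2}{N^{1/3}}\leq2^{-2/3}|z_*|<1.473,
\end{equation}
where $z_*=-2.3381\ldots$ is the largest zero of the Airy function ${\rm Ai}$.

From here on $g=1$. Put $F_n=\sum_{k>n}p_k$, so that $F_0=1$, $F_N=0$,
$p_n=F_{n-1}-F_n$ and $f_{n,n+1}=\dot F_n$. By the preceding section, we must raise
$F_1\geq\dots\geq F_{N-1}$ from $0$ to $1$ subject only to
\begin{equation}\label{lad}
|\dot F_n|\leq2\sqrt{p_np_{n+1}} .
\end{equation}

Both constructions below rest on one elementary inequality. With $a_+=\max(a,0)$,
it reads
\begin{equation}\label{Q}
Q(\beta)Q(-\beta)\geq1+\tfrac15\min(\beta^4,1),\qquad
Q(\beta)=\int_0^1(1+\beta s)_+^4\,ds,\quad\beta\in\mathbb R .
\end{equation}
For $\beta\geq-1$ we have $Q(\beta)=1+2\beta+2\beta^2+\beta^3+\beta^4/5$. If
$0\leq\beta\leq1$, the product is therefore $1+2\beta^4/5-\beta^6/5+\beta^8/25$. If
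$\beta\geq1$, then $Q(-\beta)=1/(5\beta)$ and $Q(\beta)\geq6\beta$. In both cases
Eq.~(\ref{Q}) follows, and it is even in $\beta$.

Firstly, we design a packet of fixed width $w>2$. Set $\kappa=\pi/w$, and let
$\rho(\tau)=\frac8{3w}\sin^4\kappa\tau$ on $[0,w]$ and $\rho=0$ elsewhere. Its
integral is
\begin{equation}
\Phi(\tau)=\frac\tau w-\frac2{3\pi}\sin\frac{2\pi\tau}w
+\frac1{12\pi}\sin\frac{4\pi\tau}w\qquad(0\leq\tau\leq w),
\end{equation}
with $\Phi=0$ for $\tau<0$ and $\Phi=1$ for $\tau>w$. The same function serves as a
mixing angle in Ref.~\cite{kang}. For $1\leq n\leq N-1$ we choose
\begin{equation}\label{v}
F_n(t)=\Phi(vt-n+1),\qquad
v=2\int_0^1\cos^4\kappa s\,ds
=\frac34+\frac{\sin2\kappa}{2\kappa}+\frac{\sin4\kappa}{16\kappa}.
\end{equation}
The two end levels hold the parts of the packet that lie outside the ladder, as in
Haselgrove's method \cite{has}.

To verify Eq.~(\ref{lad}), put $\tau=vt-n+1$. Then $\dot F_n=v\rho(\tau)$, and only
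$0<\tau<w$ needs attention. We have
\begin{equation}
p_n\geq\int_0^1\rho(\tau+s)\,ds,\qquad p_{n+1}\geq\int_0^1\rho(\tau-s)\,ds,
\end{equation}
with equality except at the end levels. For $0\leq s\leq1$ and
$\beta=\cot\kappa\tau$,
\begin{equation}
\rho(\tau\pm s)=\rho(\tau)\cos^4(\kappa s)\,(1\pm\beta\tan\kappa s)_+^4 .
\end{equation}
The substitution $\sigma=\tan\kappa s$ turns $\cos^4(\kappa s)\,ds$ into
$G(\sigma)\,d\sigma$, where $G=\kappa^{-1}(1+\sigma^2)^{-3}$ on $[0,\tan\kappa]$.
Since $G$ decreases, the set where $G>a$ is an interval starting at $0$. Calling
its length $r(a)$, we get
\begin{equation}
\int_0^1\rho(\tau\pm s)\,ds=\rho(\tau)\int_0^{1/\kappa}r\,Q(\pm\beta r)\,da,
\qquad\int_0^{1/\kappa}r\,da=\frac v2 .
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{Q}) now give
$\sqrt{p_np_{n+1}}\geq\rho(\tau)v/2$, which is Eq.~(\ref{lad}). Hence the pulses
\begin{equation}\label{pulse}
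\Omega_{n,n+1}(t)=\frac{v\,\rho(vt-n+1)}{2\sqrt{(F_{n-1}-F_n)(F_n-F_{n+1})}}
\end{equation}
lie between $0$ and $1$, and they complete the transfer exactly at
\begin{equation}\label{time}
T=\frac{N-2+w}{v}.
\end{equation}
Each pulse is continuous and vanishes as the power $3/2$ at both ends of its
support. Apart from the first and the last, they are delayed copies of one shape.

Choose $w=(4\pi^2N/3)^{1/3}$ and put $\epsilon=2\kappa^2/3=w/(2N)$. From
$\cos^4\kappa s\geq1-2\kappa^2s^2$ we have $v\geq2(1-\epsilon)$. For $N\geq10$ we
also have $\epsilon<1$ and $3N\epsilon^2=\pi^2/w<2$, so
\begin{equation}
2T\leq\frac{N(1+2\epsilon)-2}{1-\epsilon}
=N+3N\epsilon+\frac{3N\epsilon^2-2}{1-\epsilon}\leq N+\frac{3w}2 .
\end{equation}
This is the upper bound in Eq.~(\ref{main}). For $N\leq9$ that bound exceeds
$\pi N/4$, which is the transfer time of the constant couplings
$2\sqrt{n(N-n)}/N\leq1$ \cite{chr}.

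Secondly, we shorten the time by letting the packet spread as it moves. For small
$\zeta>0$, the solution $u={\rm Ai}-\zeta\,{\rm Bi}$ of $u''=zu$ has a simple zero
$z_1$ near $z_*$. Since $u\to-\infty$ as $z\to+\infty$, it has a next zero
$z_2>z_1$, and $u>0$ in between. Let $R(z)$ be proportional to $u^4$ on
$[z_1,z_2]$ and zero elsewhere, with $\int R=1$. We take
\begin{equation}\label{spread}
F_n(t)=\int_z^\infty R,\qquad z=\frac{n-X(t)}{\ell(t)},\qquad\text{so that}\qquad
\dot F_n=hR(z)\,(\dot X+z\dot\ell),\quad h=\frac1\ell .
\end{equation}
Below, $h$ is small, and the constants in $O(\cdot)$ depend only on $\zeta$.

Fix $z\in(z_1,z_2)$ and put $\beta=hu'(z)/u(z)$. Then
$u(z+hs)=u(z)[u_0(s)+\beta u_1(s)]$, where $u_j''=h^2(z+hs)u_j$,
$u_0(0)=u_1'(0)=1$ and $u_0'(0)=u_1(0)=0$. For $|s|\leq1$,
\begin{equation}
u_0=1+\tfrac12h^2zs^2+O(h^3),\qquad u_1=s+O(h^2).
\end{equation}
Because $u<0$ just outside $[z_1,z_2]$, we have $p_n\geq hR(z)I_-$ and
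$p_{n+1}\geq hR(z)I_+$, with
\begin{equation}
I_\pm=\int_0^1\big[u_0(\pm s)+\beta u_1(\pm s)\big]_+^4\,ds .
\end{equation}
If $|\beta|\leq h^{1/3}$, expansion gives
$I_\pm=Q(\pm\beta)+\frac23h^2z+O(h^{7/3})$, and Eq.~(\ref{Q}) yields
$I_+I_-\geq1+\frac43h^2z-O(h^{7/3})$. If $|\beta|>h^{1/3}$, substitute
$\sigma=u_1/u_0$, for which $d\sigma=ds/u_0^2$. Choose $r=1-O(h^2)$ no larger than
$1$, $\min u_0$ and $|\sigma(\pm1)|$. Then $I_\pm\geq r^7Q(\pm\beta r)$, and
Eq.~(\ref{Q}) yields $I_+I_-\geq r^{14}(1+r^4h^{4/3}/5)$. This exceeds
$1+\frac43h^2z$ for small $h$. In both cases there is a constant $B$ such that
\begin{equation}\label{cap}
2\sqrt{p_np_{n+1}}\geq hR(z)\big[2+\tfrac43h^2z-Bh^{7/3}\big].
\end{equation}

Take $\ell_0$, independent of $N$, so large that Eq.~(\ref{cap}) holds with a
positive bracket whenever $\ell\geq\ell_0$. Set
\begin{equation}
\ell=(\ell_0^3+4t)^{1/3},\qquad\dot X=2-B\ell^{-7/3},\qquad X(0)=1-z_2\ell_0 .
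\end{equation}
Then $F_n(0)=0$ for $n\geq1$, and $\dot F_n$ equals the right side of
Eq.~(\ref{cap}), so Eq.~(\ref{lad}) holds. The transfer is complete when
$X+z_1\ell=N-1$. Since $X=2t+O(t^{2/9})$ for large $t$, this happens at
\begin{equation}
T=\frac N2+2^{-2/3}|z_1|N^{1/3}+O(N^{2/9}).
\end{equation}
Letting $N\to\infty$ and then $\zeta\to0$ proves Eq.~(\ref{airy}).

Thirdly, we prove the lower bound. The mechanism is that a narrow packet moves
slowly, while a wide packet takes time to launch and to collect. We measure
position with exponential weights, as in quantum-walk bounds \cite{cly}, and let
the exponent vary in time, as in Gross's treatment of hypercontractivity
\cite{gross}. For any admissible transfer of duration $T$, define
\begin{equation}
\Lambda(\nu,t)=\frac1\nu\ln\sum_np_n(t)e^{\nu n},\qquad\xi_n=n-\Lambda,\qquad
y_n=\sqrt{p_n}\,e^{\nu\xi_n/2},
\end{equation}
with $y_n=0$ outside $1\leq n\leq N$. Expressions at $\nu=0$ are defined by
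continuity. For every $\nu$ we have $\Lambda(\nu,0)=1$ and $\Lambda(\nu,T)=N$.
Moreover $\sum_ny_n^2=1$, and $C=\sum_ny_ny_{n+1}$ lies in $[0,1)$.

Write $S(\nu)=\sinh(\nu/2)/(\nu/2)\geq1$. Summation by parts and Eq.~(\ref{lad})
give
\begin{equation}\label{dt}
\partial_t\Lambda=S(\nu)\sum_n\dot F_n\,e^{\nu(\xi_n+1/2)}\leq2S(\nu)\,C .
\end{equation}
Since $\sum_ny_n^2e^{-\nu\xi_n}=1$, we also have, with $b=\nu/3$,
\begin{equation}\label{dnu}
\partial_\nu\Lambda=\frac1{\nu^2}\sum_ny_n^2\big(e^{-\nu\xi_n}-1+\nu\xi_n\big)
\geq\frac12\sum_ny_n^2W_n^2,\qquad W_n=\frac{1-e^{-b\xi_n}}b .
\end{equation}
This comparison with a Morse potential is the inequality
$2(r^3-1-3\ln r)\geq9(1-r)^2$ at $r=e^{-b\xi_n}$. It holds because the difference
of the two sides vanishes at $r=1$ and has derivative $6(r-1)^3/r$.

An uncertainty relation links Eqs.~(\ref{dt}) and (\ref{dnu}). Multiplying the
identity $e^{b/2}W_{n+1}-e^{-b/2}W_n=S(b)$ by $y_ny_{n+1}$ and summing over all
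integers $n$, we find
\begin{equation}\label{comm}
C\leq S(b)\,C=\sum_nW_ny_n\big(e^{b/2}y_{n-1}-e^{-b/2}y_{n+1}\big).
\end{equation}
From $2C=\sum_ny_n(y_{n-1}+y_{n+1})$ and the Cauchy--Schwarz inequality we have
$4C^2\leq2+2\sum_ny_{n-1}y_{n+1}$. Therefore
\begin{equation}
\sum_n\big(e^{b/2}y_{n-1}-e^{-b/2}y_{n+1}\big)^2
=2\cosh b-2\sum_ny_{n-1}y_{n+1}\leq4\cosh^2\frac b2-4C^2 .
\end{equation}
Write $C=\cosh(b/2)\cos\theta$ with $0<\theta\leq\pi/2$. The Cauchy--Schwarz
inequality applied to Eq.~(\ref{comm}) then gives
$\sum_ny_n^2W_n^2\geq\frac14\cot^2\theta$.

Now let $\nu$ depend on time, with $\dot\nu=-2\omega^2$ and $\omega\geq0$, and put
$A(\nu)=S(\nu)\cosh(\nu/6)\geq1$. Using $2\cos\theta\leq2-\sin^2\theta$, we obtain
\begin{align}\label{key}
\frac{d\Lambda}{dt}&\leq2A\cos\theta-\frac{\omega^2}4\cot^2\theta\nonumber\\
&\leq2A-\sin^2\theta-\frac{\omega^2}{4\sin^2\theta}+\frac{\omega^2}4
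\ \leq\ 2A-\omega+\frac{\omega^2}4 .
\end{align}
The last expression does not depend on the protocol. The choice $\nu\equiv0$ gives
the familiar bound $T\geq(N-1)/2$.

To improve on it, note that $A=[\sinh(2\nu/3)+\sinh(\nu/3)]/\nu$ is a series in
$\nu^2$ with positive coefficients, beginning with $1+\nu^2/18$. Since
$2A(2)<2.483$, it follows that
\begin{equation}
2A(\nu)\leq2+\frac{\nu^2}9+\frac{\nu^4}{400}\qquad(|\nu|\leq2).
\end{equation}
Take $\omega=2(\nu^2+k^2)/9$, and let $\nu$ run from $2$ to $-2$. The constant
$k>0$ is fixed by
\begin{equation}\label{k}
T=\int_{-2}^2\frac{81\,d\nu}{8(\nu^2+k^2)^2}\leq\frac{81\pi}{16k^3}.
\end{equation}
Such a $k$ exists, because the integral decreases from $\infty$ to $0$ as $k$
grows. Integrating Eq.~(\ref{key}) over $[0,T]$ gives
\begin{equation}
2T-(N-1)\geq\int_{-2}^2\Big[\frac{9(\nu^2+2k^2)}{8(\nu^2+k^2)^2}
-\frac{81\,\nu^4}{3200(\nu^2+k^2)^2}-\frac18\Big]d\nu
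\geq\frac{27\pi}{16k}-\frac98-\frac{81}{800}-\frac12 .
\end{equation}
Here the first term integrates to $27\pi/(16k)$ over the whole line, and it is at
most $9/(8\nu^2)$, so the two tails contribute at most $9/8$. Eliminating $k$ by
Eq.~(\ref{k}) and using $T\geq(N-1)/2$, we arrive at
\begin{equation}
T\geq\frac N2+\Big[\frac{243\pi^2(N-1)}{4096}\Big]^{1/3}-1.364 .
\end{equation}
The number $(243\pi^2/4096)^{1/3}$ exceeds $0.836$, and
$(N-1)^{1/3}\geq N^{1/3}-0.26$ for $N\geq2$. This completes the proof of
Eq.~(\ref{main}). Only Eq.~(\ref{lad}) was used, so the lower bound holds for
arbitrary detunings and pulse phases.

Fourthly, we extend the upper bound to other targets and other systems. Suppose
that a lossless system has any pattern of allowed couplings, each with bound $g$,
and that every level is at most $d$ links away from $|1\rangle$. Each level can be
reached by driving a shortest path as a ladder. By Eq.~(\ref{mix}), \emph{every}
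target state can then be prepared exactly from $|1\rangle$ with
\begin{equation}
gT\leq\frac{d+1}2+1.771\,(d+1)^{1/3},
\end{equation}
whatever the number of levels. The ladder shows that neither the factor $1/2$ nor
the exponent $1/3$ can be lowered in general.

Lastly, we compare Eq.~(\ref{pulse}) with other exact methods. Successive $\pi$
pulses need $gT=\pi(N-1)/2$, and a time-independent ladder needs
$gT\geq\pi\sqrt{N^2-1}/4$ \cite{yung,kxt}. With $w=6$ we have
$v=3/4+27\sqrt3/(16\pi)>1.68$, so Eq.~(\ref{time}) gives $gT<(N+4)/1.68$. This is
below the time-independent limit at $N=13$. It grows more slowly with $N$, so it
stays below for all larger $N$. With the optimized width, the gains over the two
methods tend to the factors $\pi$ and $\pi/2$. Table~I lists some values of the
closed formulas. At $N=1000$, the duration of the pulses in Eq.~(\ref{pulse})
exceeds the true minimum by less than $2\%$.

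\section*{Conclusion}

We have shown that designing populations and currents solves the reverse
engineering of population dynamics under forbidden couplings and individual
amplitude bounds. Eq.~(\ref{cone}) is necessary and sufficient, Eq.~(\ref{ham})
gives the Hamiltonian, and Eq.~(\ref{dual}) gives the optimal efficiency, with loss
included. For the lossless $N$-level ladder, the minimum time of exact transfer
satisfies $gT_N=N/2+\Theta(N^{1/3})$, and elementary continuous pulses attain this
order.

The ratio $(gT_N-N/2)/N^{1/3}$ is confined between $0.836$ and $1.473$ for large
$N$, but we have not shown that it converges. The results assume that each allowed
coupling can be controlled separately, and they concern one moving state rather
than a full quantum gate. The sensitivity of the pulses to control errors has not
been studied here.

\begin{thebibliography}{99}
\bibitem{sta} D. Gu\'ery-Odelin \emph{et al.}, Rev. Mod. Phys. \textbf{91}, 045001 (2019).
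\bibitem{berry} M. V. Berry, J. Phys. A \textbf{42}, 365303 (2009).
\bibitem{kang} Y.-H. Kang, Y.-H. Chen, Q.-C. Wu, B.-H. Huang, Y. Xia, and J. Song, \emph{Reverse engineering of a Hamiltonian by designing the evolution operators}, Sci. Rep. \textbf{6}, 30151 (2016).
\bibitem{bcc} U. Boscain, T. Chambrion, and G. Charlot, Discrete Contin. Dyn. Syst. B \textbf{5}, 957 (2005).
\bibitem{sham} M. S. Shamsutdinov, E. S. Lebedeva, A. A. Stepanenko, and M. A. Gorlach, arXiv:2611.41638.
\bibitem{step} A. A. Stepanenko, K. S. Chernova, and M. A. Gorlach, arXiv:2501.11933.
\bibitem{nac} Y. Naceur and L. Balada Gaggioli, arXiv:2606.24645.
\bibitem{yung} M.-H. Yung, Phys. Rev. A \textbf{74}, 030303(R) (2006).
\bibitem{kxt} A. Kay, W. Xie, and C. Tamon, arXiv:1609.01854.
\bibitem{chr} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. \textbf{92}, 187902 (2004).
\bibitem{mur} M. Murphy, S. Montangero, V. Giovannetti, and T. Calarco, Phys. Rev. A \textbf{82}, 022318 (2010).
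\bibitem{osb} T. J. Osborne and N. Linden, Phys. Rev. A \textbf{69}, 052315 (2004).
\bibitem{has} H. L. Haselgrove, Phys. Rev. A \textbf{72}, 062326 (2005).
\bibitem{kay08} A. Kay, arXiv:0807.4025.
\bibitem{kay22} A. Kay, arXiv:2207.01954.
\bibitem{bc} U. Boscain and G. Charlot, ESAIM: COCV \textbf{10}, 593 (2004).
\bibitem{mas} S. Masuda and S. A. Rice, Phys. Rev. A \textbf{89}, 033621 (2014).
\bibitem{ham} R. Hamazaki, PRX Quantum \textbf{3}, 020319 (2022).
\bibitem{vu} T. Van Vu and K. Saito, arXiv:2207.03319.
\bibitem{bb} J.-D. Benamou and Y. Brenier, Numer. Math. \textbf{84}, 375 (2000).
\bibitem{sion} M. Sion, Pacific J. Math. \textbf{8}, 171 (1958).
\bibitem{cly} C.-F. Chen, A. Lucas, and C. Yin, arXiv:2303.07386.
\bibitem{gross} L. Gross, Amer. J. Math. \textbf{97}, 1061 (1975).
\end{thebibliography}

\begin{center}
{\bf Table I. Values of $gT$ for exact transfer from $|1\rangle$ to $|N\rangle$.}\\[4pt]
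\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$N$ & Successive $\pi$ pulses & Best time-independent ladder & Eq.~(\ref{time}) & Lower bound, Eq.~(\ref{main})\\
\hline
13 & 18.85 & 10.18 & 10.12 ($w=6$) & 6.86\\
100 & 155.51 & 78.54 & 57.55 ($w=12$) & 52.28\\
1000 & 1569.23 & 785.40 & 516.86 ($w=24$) & 506.76\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
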